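# A short proof of the Mityagin–Siegl–Viola theorem on the growth of spectral projections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P_k$ be the spectral projections of the conjugated oscillator $e^{p}(-d^2/dx^2+q)e^{-p}$, and let $x_k$ be the turning point of the $k$-th eigenvalue. Mityagin, Siegl and Viola proved that $\log\|P_k\|\sim 2p(x_k)$, using uniform Bessel approximations of the eigenfunctions. We derive this from one energy inequality and one monotone function, with no approximation of eigenfunctions. The proof works for every nonconstant even convex potential and gives explicit two-sided bounds. We also give a short proof, in the same generality, of their sharp asymptotic formula for slowly growing $p$.

## 1. Introduction

### 1.1. Known results

Davies [3] showed that the norms of the spectral projections of complex anharmonic oscillators are not polynomially bounded. Exact exponential rates were found by Davies and Kuijlaars [4] and by Henry [5]. Mityagin, Siegl and Viola [9] then found natural operators with intermediate rates, among them $\log\|P_k\|\sim ck^\sigma$ for every $\sigma\in(0,1)$.

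They make the following assumptions, where asymptotic conditions refer to $x\to+\infty$.

* **(A1)** The function $q\ge0$ is even, $C^2$, and $C^3$ outside a compact set, with $q''>0$ on $(0,\infty)$. The ratios $q'/q$, $q''/q'$, $q'''/q''$ are $O(1/x)$. Near infinity, $q^{-1/2}$ is integrable and $q\ge cx^2$ for some $c>0$.
* **(A2)** The function $p\in C^2(\mathbb R)$ is odd and increasing, with $p\to\infty$, $p=o(xq^{1/2})$, $p'/p=O(1/x)$ and $p''=o(q^{1/2})$.

On the domain $D=\{u\in H^2(\mathbb R):qu\in L^2(\mathbb R)\}$, let
$$
T=-\frac{d^2}{dx^2}+q,\qquad L=T+B,\qquad B=2p'\frac{d}{dx}+p''-p'^2. \tag{1}
$$
Formally, $L=e^pTe^{-p}$. Let $\lambda_0<\lambda_1<\cdots$ be the eigenvalues of $T$, and define $x_k>0$ by $q(x_k)=\lambda_k$. Let $P_k$ be the Riesz projection of $L$ at $\lambda_k$. The main theorem [9, Theorem 3.8] states that
$$
\lim_{k\to\infty}\frac{\log\|P_k\|}{p(x_k)}=2. \tag{2}
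$$
Its companion [9, Theorem 3.11] states that if also $p'=O(1/x)$, then
$$
\|P_k\|\sim\frac12\,
\frac{\int_0^{x_k}e^{2p}(\lambda_k-q)^{-1/2}\,dx}{\int_0^{x_k}(\lambda_k-q)^{-1/2}\,dx}. \tag{3}
$$

The proof in [9] has two stages. The first identifies $P_k$ by means of Liouville–Green asymptotics, a holomorphic family of operators and a Schatten-class completeness theorem. The second uses Langer's approximation of the eigenfunctions by Bessel functions, with estimates of Titchmarsh and Giertz, and treats the regions before, near and beyond the turning point.

I know of no other proof of (2) or (3). Mityagin and Siegl [8] recently used the asymptotics of [9] to obtain resolvent bounds. The sequel [10] finds the limiting distribution of the eigenfunctions for further potentials, again by Langer's method. The closest work without such approximations is that of Laurent and Léautaud [7] on semiclassical eigenfunctions on a bounded interval. Their upper bounds come from Agmon estimates, and their lower bounds rely on the propagation of semiclassical measures.

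### 1.2. What is new

We assume only the following.

* **(Q)** The function $q:\mathbb R\to\mathbb R$ is even, convex and nonconstant, and $q(0)=0$.
* **(P)** The function $p:\mathbb R\to\mathbb R$ is odd, nondecreasing and locally Lipschitz, and $p'^2=o(q)$ at infinity.

The condition $q(0)=0$ is a normalization, since subtracting a constant from $q$ changes none of $P_k$, $x_k$ and $\lambda_k-q$. After this normalization, (A1) and (A2) imply (Q) and (P), because $p'=O(p/x)=o(q^{1/2})$. Conditions on derivatives are understood almost everywhere.

Under (Q) and (P) we define $T$ and $L$ by forms. Section 4 checks that this gives exactly the operators (1) under (A1) and (A2). Put
$$
\delta_k=\operatorname*{ess\,sup}_{\mathbb R}\frac{p'^2}{q+\lambda_k}.
$$
For every $\eta>0$ we have $p'^2\le\eta q+C_\eta$. Since $\lambda_k\to\infty$, it follows that $\delta_k\to0$.

**Theorem 1.** *Assume (Q) and (P). For every $k$ and every $\varepsilon\in(0,1]$ with $\varepsilon\ge10\delta_k$,*
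$$
\frac{\varepsilon^2}{18}\,e^{2p((1-\varepsilon)x_k)}
\le\|P_k\|\le
\frac4\varepsilon\,e^{2p((1+\varepsilon)x_k)}. \tag{4}
$$
*If also $p\to\infty$ and $p'/p=O(1/x)$, then (2) holds. More precisely,*
$$
\log\|P_k\|=2p(x_k)+O\big(\delta_k\,p(x_k)+\log p(x_k)\big). \tag{5}
$$

**Theorem 2.** *Assume (Q) and (P), and let $p\to\infty$ and $p'=O(1/x)$. Then (3) holds.*

These contain the two theorems of [9] at full strength. The main contribution is the proof. The bounds (4), the error term in (5), and the removal of all smoothness and growth conditions on $q$ beyond convexity are by-products.

For example, let $q=x^2$ and $p=\frac12x^{2\sigma}$ for $x\ge1$, with $0<\sigma<1$. Then $x_k^2=2k+1$ and $\delta_k=O(k^{-1}+k^{2\sigma-2})$, so
$$
\log\|P_k\|=(2k)^\sigma+O(k^{3\sigma-2}+\log k).
$$

The tools are classical. Weighted energy estimates and truncation of weights are Agmon's method [1]. The monotone function is Sonin's [11, §7.31]; see Dall'Ara and Martini [2] for its use in pointwise eigenfunction bounds. Theorem 2 uses the adiabatic invariant of an oscillator. Every estimate is proved below. From operator theory we need only the Lax–Milgram lemma, Rellich compactness, the Fredholm alternative and the basic properties of Riesz projections [6].

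## 2. The projections

For bounded $p$, the formula $L=e^pTe^{-p}$ is a true similarity and the projections can be read off. We obtain the general case as a limit.

Let $V$ be the space of $u\in H^1(\mathbb R)$ with
$$
\|u\|_V^2=\int |u'|^2+(1+q)|u|^2<\infty .
$$
Then $V\subset L^2\subset V^*$, where $V^*$ is the antidual. The first inclusion is compact because $q\to\infty$. For a real, locally Lipschitz $\phi$ with $\phi'^2=o(q)$, define a bounded form on $V$ by
$$
a_\phi(u,v)=\int (u'-\phi'u)\,\overline{(v'+\phi'v)}+qu\bar v .
$$
Direct substitution gives, for any bounded real Lipschitz $\psi$,
$$
\operatorname{Re}a_\phi(u,u)=\int|u'|^2+(q-\phi'^2)|u|^2,
\qquad
a_{\phi+\psi}(e^\psi u,e^{-\psi}v)=a_\phi(u,v). \tag{6}
$$
Let $A_\phi:V\to V^*$ be the operator of this form, and let $L_\phi$ be its restriction to $\{u\in V:A_\phi u\in L^2\}$. We set $T=L_0$ and $L=L_p$.

By (6) and Lax–Milgram, $A_\phi+c$ is invertible for large $c$. Hence $L_\phi$ has compact resolvent. By the Fredholm alternative, $z-A_\phi$ is invertible unless $z$ is an eigenvalue of $L_\phi$, and its inverse restricts to the resolvent on $L^2$.

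The operator $T$ is self-adjoint and positive. Its eigenvalues are simple, because the Wronskian of two eigenfunctions for the same eigenvalue is constant and integrable. Let $y_k$ be a real eigenfunction for $\lambda_k$ with $\|y_k\|=1$. Then $y_k\in C^2$, and $y_k^2$ is even by simplicity.

**Lemma 3.** *The operators $L$ and $T$ have the same spectrum. Each $P_k$ has rank one, $e^py_k\in V$ is an eigenfunction of $L$ for $\lambda_k$, and*
$$
\|P_k\|=\int\cosh(2p)\,y_k^2=\int e^{2p}y_k^2. \tag{7}
$$

*Proof.* Let $p_n$ equal $p$ on $[-n,n]$ and $p(\pm n)$ for $\pm x\ge n$. Then $L_{p_n}=e^{p_n}Te^{-p_n}$ by (6). By (P), $(p'-p_n')/\sqrt{1+q}\to0$ in $L^\infty$, so $A_{p_n}\to A_p$ in operator norm.

Fix $z_0\in\mathbb C$. Choose a closed disc about $z_0$ containing no other eigenvalue of $L$ or $T$, and write $\Pi(\cdot)$ for the Riesz projection of this disc. Inversion is continuous, so $(z-A_{p_n})^{-1}\to(z-A_p)^{-1}$ uniformly on its boundary. Therefore
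$$
\Pi(L)=\lim_{n\to\infty}e^{p_n}\,\Pi(T)\,e^{-p_n}
$$
in operator norm on $L^2$. If $z_0$ is not an eigenvalue of $T$, the limit is zero, so $z_0$ is not an eigenvalue of $L$.

If $z_0=\lambda_k$, the $n$-th operator is $\langle\,\cdot\,,e^{-p_n}y_k\rangle e^{p_n}y_k$. As $p_n$ is odd and $y_k^2$ is even, its norm is $\int\cosh(2p_n)y_k^2$. Monotone convergence gives (7), and in particular $e^{|p|}y_k\in L^2$. Dominated convergence now gives $P_k=\langle\,\cdot\,,e^{-p}y_k\rangle e^py_k$. The range of this rank-one Riesz projection is the eigenspace of $L$ for $\lambda_k$. ∎

## 3. Proof of Theorem 1

Write $y=y_k$, $\lambda=\lambda_k$, $X=x_k$ and $N=\|P_k\|=\int e^{2p}y^2$. By convexity,
$$
q(x)\le\lambda|x|/X\quad(|x|\le X),
\qquad
q(x)\ge\lambda|x|/X\quad(|x|\ge X). \tag{8}
$$

**The energy inequality.** By Lemma 3, $a_p(e^py,e^py)=\lambda N$, that is,
$$
\int e^{2p}\big(y'^2+2p'yy'+qy^2\big)=\lambda N .
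$$
Each term is integrable because $e^py\in V$. Insert $2p'yy'\ge-\frac12y'^2-2p'^2y^2$ and $2p'^2\le\frac\varepsilon5(q+\lambda)$ to get
$$
\int e^{2p}\Big(\tfrac12y'^2+\big(1-\tfrac\varepsilon5\big)qy^2\Big)\le\big(1+\tfrac\varepsilon5\big)\lambda N .
$$
Since $\varepsilon\le1$, this gives
$$
\int e^{2p}qy^2\le\big(1+\tfrac\varepsilon2\big)\lambda N,
\qquad
\int e^{2p}y'^2\le3\lambda N. \tag{9}
$$

**Upper bound.** By (8), $q\ge(1+\varepsilon)\lambda$ for $|x|>(1+\varepsilon)X$. By (9), this region contributes at most
$$
\frac{1+\varepsilon/2}{1+\varepsilon}\,N\le\Big(1-\frac\varepsilon4\Big)N
$$
to the integral $N$. Hence
$$
\frac\varepsilon4N\le\int_{|x|\le(1+\varepsilon)X}e^{2p}y^2\le e^{2p((1+\varepsilon)X)} .
$$

**Lower bound.** On $[0,X)$ consider Sonin's function $S$. Since $y''=(q-\lambda)y$, it is nondecreasing:
$$
S=y^2+\frac{y'^2}{\lambda-q},
\qquad
S'=\frac{q'y'^2}{(\lambda-q)^2}\ge0 .
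$$
Let $b=(1-\varepsilon)X$. By (8), $\int_b^X(\lambda-q)\ge\frac12\varepsilon^2\lambda X$. So, by (9),
$$
\tfrac12\varepsilon^2\lambda X\,e^{2p(b)}S(b)
\le\int_b^Xe^{2p}(\lambda-q)S
\le\int e^{2p}(\lambda y^2+y'^2)\le4\lambda N .
$$
On $[0,b]$ we have $y^2\le S\le S(b)$. Thus
$$
\frac12=\int_0^by^2+\int_b^\infty y^2
\le XS(b)+e^{-2p(b)}N
\le\frac9{\varepsilon^2}\,e^{-2p(b)}N .
$$
This proves (4).

**The limit.** Integrating $p'/p=O(1/x)$ gives $p((1\pm\varepsilon)X)=(1+O(\varepsilon))\,p(X)$, uniformly for $\varepsilon\le\frac12$ and large $X$. Take $\varepsilon=10\delta_k+1/p(x_k)$, which tends to zero. Taking logarithms in (4) gives (5), and hence (2). ∎

## 4. Agreement with the operators of [9]

Under (A1) and (A2), we have $p\in C^2$ and $|q'|+|p''|\le C(1+q)$. We check that these conditions make $L_0$ and $L_p$ equal to the operators (1).

For $u\in V$, integration by parts gives
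$$
A_0u=-u''+qu,\qquad A_pu=A_0u+Bu
$$
as distributions. Since $C_c^\infty$ is dense in $V$, the domain of $L_0$ (or $L_p$) consists of those $u\in V$ for which the corresponding distribution lies in $L^2$. In particular, $D\subset\operatorname{Dom}L_0$.

Let $\phi\in\{0,p\}$ and $u\in\operatorname{Dom}L_\phi$. Put $r=e^\psi=\min(1+q,n)^{1/2}$ for $n\ge1$. Then $\psi'$ is bounded uniformly in $n$, so $q-(\phi'+\psi')^2\ge\frac12r^2-C$ with $C$ independent of $n$. By (6), $a_{\phi+\psi}(ru,ru)=\langle L_\phi u,r^2u\rangle$. Taking real parts gives
$$
\|(ru)'\|^2+\tfrac12\|r^2u\|^2\le\|L_\phi u\|\,\|r^2u\|+C\|u\|_V^2 .
$$
Hence $r^2u$ and $ru'=(ru)'-\psi'ru$ are bounded in $L^2$ uniformly in $n$. Letting $n\to\infty$ shows that $(1+q)u$ and $(1+q)^{1/2}u'$ lie in $L^2$.

It follows that $qu$ and $Bu$ lie in $L^2$, and then so does $u''$. Thus $u$ belongs to $D$ and to both domains. So $\operatorname{Dom}L_0=\operatorname{Dom}L_p=D$ and $L_p=L_0+B$.

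This completes the proof of the main theorem of [9] as stated there. The remaining section is needed only for Theorem 2.

## 5. Slowly growing weights

Let $\mu_k$ be the probability measure $2y_k^2\,dx$ on $[0,\infty)$. Let $\nu_k$ be the probability measure on $[0,x_k)$ with density proportional to $(\lambda_k-q)^{-1/2}$. The next lemma is a quantitative form, for convex potentials, of the classical limit studied in [7, 10].

**Lemma 4.** *Under (Q), with an absolute constant $C$,*
$$
d_k:=\sup_{x\ge0}\big|\mu_k[0,x]-\nu_k[0,x]\big|\le C\big(x_k\sqrt{\lambda_k}\big)^{-1/4}.
$$

*Proof.* With the notation of Section 3, put
$$
h=\frac1{X\sqrt\lambda},\qquad u(t)=\sqrt{2X}\,y(Xt),\qquad W(t)=1-\frac{q(Xt)}\lambda .
$$
Then $h^2u''+Wu=0$ and $\int_0^\infty u^2=1$. The function $W$ is concave and nonincreasing on $[0,\infty)$, with $W(0)=1$ and $W(1)=0$. Writing $W'$ for its right derivative, we therefore have
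$$
1-t\le W(t)\le1,\qquad 0\le-W'(t)\le\frac{W(t)}{1-t}\qquad(0\le t<1). \tag{10}
$$
We may assume $h<1$. Set $\varepsilon=\sqrt h$ and $b=1-\varepsilon$.

The energy $E=h^2u'^2+Wu^2$ satisfies $E'=W'u^2\le0$. It is integrable on $[0,\infty)$, so it decreases to zero. On $[0,1)$ define the adiabatic invariant $I=E/\sqrt W$, and put $G=h^2uu'$. Then $|G|\le hI/2$ and $G'=E-2Wu^2$. Consequently,
$$
I'=\frac{-W'}{2W^{3/2}}\,G',
\qquad
u^2=\frac I{2\sqrt W}-\frac{G'}{2W}. \tag{11}
$$
Let $m=\max_{[0,b]}I>0$.

*The interval $[0,b]$.* If $g\ge0$ is nondecreasing and $t\le b$, the second mean value theorem gives
$$
\Big|\int_0^tgG'\Big|\le2g(t)\max_{[0,b]}|G|\le\varepsilon^2m\,g(t).
$$
The functions $-W'/(2W^{3/2})$ and $1/(2W)$ are nonnegative and nondecreasing. By (10), they are at most $\frac12\varepsilon^{-3/2}$ and $\frac12\varepsilon^{-1}$ on $[0,b]$.

The first identity in (11) thus gives $|I(t)-I(0)|\le\frac12m\sqrt\varepsilon$, so $|I-m|\le m\sqrt\varepsilon$ on $[0,b]$. Since $\int_0^1W^{-1/2}\le2$, the second identity gives, for $t\le b$,
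$$
\int_0^tu^2=\frac m2\Big(\int_0^{\min(t,1)}W^{-1/2}+O(\sqrt\varepsilon)\Big). \tag{12}
$$

*The tail.* Let $w=W(b)\ge\varepsilon$, and choose $c\in(b,1)$ with $W(c)=w/2$. On $[b,c]$, which has length at most $\varepsilon$, we have $u^2\le E/W\le2E(b)/w$. On $[c,\infty)$, concavity gives $-W'\ge w/(2\varepsilon)$, so $u^2\le-2\varepsilon E'/w$. Hence
$$
\int_b^\infty u^2\le\frac{4\varepsilon E(b)}w\le\frac{4\varepsilon m}{\sqrt w}\le4m\sqrt\varepsilon .
$$
Also $\int_b^1W^{-1/2}\le2\sqrt\varepsilon$ by (10). So (12) holds for all $t\in[0,\infty]$, with an absolute constant.

Divide (12) by its value at $t=\infty$, where the left side is $1$. Since $\int_0^1W^{-1/2}\ge1$, we obtain $d_k=O(\sqrt\varepsilon)=O(h^{1/4})$ for small $h$. For other $h$ the claim follows from $d_k\le1$. ∎

*Proof of Theorem 2.* As $p'=O(1/x)$, the difference $p(3x_k/2)-p(x_k/2)$ is bounded. Put $g_k=e^{2p-2p(x_k)}$. Apply (4) and (7) with $\varepsilon=\frac12$, using the lower bound for $p$ and the upper bound for $2p$. For large $k$ this gives
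$$
\|P_k\|\ge c\,e^{2p(x_k)},\qquad\int g_k^2\,d\mu_k\le C, \tag{13}
$$
with $c>0$. Also $g_k\le1$ on the support of $\nu_k$.

Since $g_k$ is nondecreasing, each set $\{x\ge0:g_k(x)>s\}$ is empty or a half-line. The definition of $d_k$ and Chebyshev's inequality give
$$
\Big|\int g_k\,d\mu_k-\int g_k\,d\nu_k\Big|
\le\int_0^\infty\big|(\mu_k-\nu_k)\{g_k>s\}\big|\,ds
\le\int_0^\infty\min(d_k,Cs^{-2})\,ds=O(\sqrt{d_k}).
$$
This tends to zero by Lemma 4. Using (7) and $p(x_k)\to\infty$, we get
$$
\|P_k\|=\frac12\int e^{2p}\,d\mu_k+O(1)=\frac12\int e^{2p}\,d\nu_k+o\big(e^{2p(x_k)}\big).
$$
By (13) the error is $o(\|P_k\|)$, which proves (3). ∎

## References

1. S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations*, Mathematical Notes 29, Princeton University Press, 1982.
2. G. M. Dall'Ara and A. Martini, *An optimal multiplier theorem for Grushin operators in the plane, II*, arXiv:2110.05079.
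3. E. B. Davies, *Wild spectral behaviour of anharmonic oscillators*, Bull. London Math. Soc. 32 (2000), 432–438.
4. E. B. Davies and A. B. J. Kuijlaars, *Spectral asymptotics of the non-self-adjoint harmonic oscillator*, J. London Math. Soc. 70 (2004), 420–426.
5. R. Henry, *Spectral instability for even non-selfadjoint anharmonic oscillators*, J. Spectr. Theory 4 (2014), 349–364.
6. T. Kato, *Perturbation Theory for Linear Operators*, Springer, 1966.
7. C. Laurent and M. Léautaud, *Uniform observation of semiclassical Schrödinger eigenfunctions on an interval*, arXiv:2203.03271.
8. B. Mityagin and P. Siegl, *Spectral projections of an anharmonic oscillator with complex polynomial potential*, arXiv:2601.09800.
9. B. Mityagin, P. Siegl and J. Viola, *Differential operators admitting various rates of spectral projection growth*, J. Funct. Anal. 272 (2017), 3129–3175; arXiv:1309.3751.
10. B. Mityagin, P. Siegl and J. Viola, *Concentration of eigenfunctions of Schrödinger operators*, arXiv:1910.10048.
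11. G. Szegő, *Orthogonal Polynomials*, 4th ed., American Mathematical Society, 1975.
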